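# The Cutkosky–Montaño intersection formula from the snake lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky and Montaño proved an intersection formula over a local ring and deduced from it Rees's theorem on degree functions. Their proof rests on a theory of rational equivalence over an arbitrary Noetherian base. We prove the formula, in greater generality, by evaluating one additive function on $\mathcal O_Y/x\mathcal O_Y$. We also give a direct proof of their extension of Ramanujam's multiplicity formula. No rational equivalence is used.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a Noetherian local ring of dimension $d\ge1$, $I$ is an $\mathfrak m$-primary ideal, and $\ell$ denotes length. For a proper $R$-scheme $Y$, let $Y_0$ be the closed fibre. A coherent sheaf or Cartier divisor is *vertical* if its support lies in $Y_0$. For a divisor this means, as in [Fu, §2.1], that its local equations are units off $Y_0$.

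The main theorem of [CM] is the following.

**Main Theorem** ([CM, Theorem B]). *Let $R$ be an analytically unramified domain with $d\ge2$, and let $Y=\operatorname{Proj}\bigoplus_{n\ge0}\overline{I^n}$. Let $E$ range over the integral components of $Y_0$.*

*(a) The rings $\mathcal O_{Y,E}$ are discrete valuation rings, and their valuations $v_E$ are the Rees valuations of $I$.*

*(b) Let $F_1,\dots,F_{d-1}$ be vertical Cartier divisors, let $0\ne x\in R$, and let $T^*\subset Y$ be the strict transform of $\operatorname{Spec}R/xR$. Then*
$$-(F_1\cdots F_{d-1}\cdot T^*)=\sum_E v_E(x)\,(F_1\cdots F_{d-1}\cdot E).$$

The condition $d\ge2$ is implicit in [CM]. For $d=1$ there are no divisors and $T^*$ is empty, so (b) would fail for a uniformizer of a discrete valuation ring. We prove (a), and the following two companion results, for all $d\ge 1$.

**Ramanujam's formula** ([CM, Theorems A and 3.1]). *For any $R$, if $Y\to\operatorname{Spec}R$ is proper and birational and $I\mathcal O_Y$ is invertible, then $e(I)=-((I\mathcal O_Y)^d\cdot Y)$.*

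**Rees's formula** ([CM, Corollary C]). *If $R$ is an analytically unramified domain, $Y=\operatorname{Proj}\bigoplus\overline{I^n}$ and $0\neq x\in R$, then*
$$e(I(R/xR))=\sum_E v_E(x)\,((I\mathcal O_Y)^{d-1}\cdot E).$$

### Previous proofs

The last two formulas go back to Ramanujam [Ra] and Rees [Re]. Polstra [Po, Theorem 2.8] gave a short algebraic proof of Rees's theorem in the equidimensional, analytically unramified case. It corresponds to taking $\mathcal O_Y(F_i)=I\mathcal O_Y$ for every $i$, and does not treat arbitrary $F_i$.

The only proof of (b) that I know is the one in [CM]. It observes that $[T^*]+\sum v_E(x)[E]$ is rationally equivalent to zero in Thorup's theory [Th], and intersects this relation with the $F_i$. The difficulty lies in the fact that intersecting with a vertical divisor carries rational equivalence on $Y$ to rational equivalence on $Y_0$.

That fact is a form of the commutativity theorem for divisors [Fu, Theorem 2.4 and its corollaries], whose extension to Thorup's setting is stated in [CM] without proof. Fulton proves commutativity using normalization, blowups and an induction on the excess of intersection. There are also proofs by tame symbols [St] and by commutative algebra [RS]. The recent paper [CC] continues to work in Thorup's framework.

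### What is new

The contribution is a proof in which the snake lemma replaces this machinery. It uses no Chow groups, commutativity theorem, push-forward of cycles or projection formula, even over $k$. It gives the following stronger statement, with no birationality, normality or reducedness hypothesis.

**Theorem 1.** *Let $Y$ be a proper $R$-scheme with $I\mathcal O_Y$ invertible and $\dim Y_0\le r$, where $r\ge1$. Let $x\in R$ be a nonzerodivisor on $\mathcal O_Y$, and let $T^*$ be the scheme-theoretic closure of $V(x)\setminus Y_0$ in $Y$. Let $F_1,\dots,F_r$ be Cartier divisors, with $F_r$ vertical. Then*
$$-(F_1\cdots F_r\cdot T^*)=\sum_E \ell(\mathcal O_{Y,E}/x\mathcal O_{Y,E})\,(F_1\cdots F_r\cdot E),$$
*where $E$ ranges over the integral components of $Y_0$.*

Section 2 recalls the definitions and one classical lemma. Section 3 proves Theorem 1, and Section 4 deduces the Main Theorem. Section 5 proves the companion formulas and is not needed for the Main Theorem.

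The tools are classical. Computing intersection numbers by Euler characteristics is due to Snapper [Sn] and Kleiman [Kl], and was applied to surfaces over local rings by Lipman [Li]. The additivity of "cokernel minus kernel" underlies the Koszul approach to multiplicities [Se], and a related length count appears in [Po]. Part (a) is standard Rees valuation theory [SH, Chapter 10]. We prove both the lemma and (a), so that no result of [CM] is used.

## 2. Intersection numbers

Let $Y$ be proper over $R$, with $I\mathcal O_Y=\mathcal O_Y(-D)$ invertible. Thus $D$ is an effective Cartier divisor with support $Y_0$. Fix Cartier divisors $F_1,F_2,\dots$ on $Y$. A subscript $W$ denotes the stalk at the generic point of an integral closed subscheme $W$.

### Definitions

If $A=\mathcal O_{V,W}$ is a one-dimensional domain and a Cartier divisor $C$ on $V$ has local equation $a/b$ with $a,b\in A$, then $\operatorname{ord}_W(C)=\ell(A/aA)-\ell(A/bA)$.

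Let $W\subset Y_0$ be integral and closed of dimension $r$. Then $(F_1\cdots F_r\cdot W)$ is the usual intersection number over $k$. It is $[k(W):k]$ if $r=0$, and otherwise
$$(F_1\cdots F_r\cdot W)=\sum_{W'\subset W,\ \dim W'=r-1}\operatorname{ord}_{W'}(C)\,(F_1\cdots F_{r-1}\cdot W'),\tag{1}$$
where $C$ is any Cartier divisor on $W$ with $\mathcal O_W(C)\cong\mathcal O_Y(F_r)|_W$. Independence of the choice of $C$ also follows from the proof of Lemma 2. If $\dim W<r$, the number is defined to be $0$.

Next let $Z\subset Y$ be a closed subscheme with no associated point in $Y_0$ and with $\dim(Z\cap Y_0)\le r-1$. For vertical $F_r$, put
$$(F_1\cdots F_r\cdot Z)=\sum_W\Big(\sum_{V\supset W}\ell(\mathcal O_{Z,V})\operatorname{ord}_W(F_r|_V)\Big)(F_1\cdots F_{r-1}\cdot W).\tag{2}$$
Here $W$ runs over the $(r-1)$-dimensional integral components of $Z\cap Y_0$, and $V$ over the integral components of $Z$. Both (1) and (2) are additive in $F_r$.

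For the products in the three results quoted above, these are the definitions of [CM, §§2.2–2.3] written out. There one cuts the fundamental cycle by $F_r,\dots,F_1$ in turn, keeps the terms of the expected relative dimension, and takes the degree over $k$. After the first cut all terms lie in $Y_0$, where the relative dimension of $W$ is simply $\dim W-d$.

### Euler characteristics

A vertical coherent sheaf $\mathcal G$ has cohomology of finite length, because $Y$ is proper. Define
$$\chi_0(\mathcal G)=\sum_i(-1)^i\ell\big(H^i(Y,\mathcal G)\big),\qquad \chi_j(\mathcal G)=\chi_{j-1}(\mathcal G)-\chi_{j-1}(\mathcal G(-F_j)).$$
Each $\chi_j$ is additive on short exact sequences of vertical sheaves.

We use dévissage [EGA, 3.1.2] in the following form: two additive functions on the coherent sheaves supported in a closed set agree if they agree on $\mathcal O_W$ for every integral closed subscheme $W$ in that set.

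**Lemma 2** (Snapper–Kleiman). *If $\mathcal G$ is vertical and $\dim\operatorname{Supp}\mathcal G\le r$, then*
$$\chi_r(\mathcal G)=\sum_{\dim W=r}\ell(\mathcal G_W)\,(F_1\cdots F_r\cdot W).$$

*Proof.* Use induction on $r$. By dévissage we may take $\mathcal G=\mathcal O_W$, with $W$ integral of dimension at most $r$. The case $r=0$ is clear.

If $\dim W<r$, the induction hypothesis shows that $\chi_{r-1}$ takes the same value on the locally isomorphic sheaves $\mathcal O_W$ and $\mathcal O_W(-F_r)$. So both sides vanish.

If $\dim W=r$, take $C$ as in (1) and put $\mathcal J=\mathcal O_W\cap\mathcal O_W(-C)$ inside $k(W)$. Then
$$\chi_r(\mathcal O_W)=\chi_{r-1}(\mathcal O_W/\mathcal J)-\chi_{r-1}(\mathcal O_W(-C)/\mathcal J),$$
and both quotients have support of dimension less than $r$. Let $W'\subset W$ have dimension $r-1$, and let $f=a/b$ be an equation of $C$ with $a,b\in A=\mathcal O_{W,W'}$. Since $aA\subset\mathcal J_{W'}$, the lengths of the two quotients at $W'$ differ by
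$$\ell(A/aA)-\ell(fA/aA)=\ell(A/aA)-\ell(A/bA)=\operatorname{ord}_{W'}(C).$$
The induction hypothesis and (1) finish the proof. ∎

In particular, if $F_r$ is effective in (2), then
$$(F_1\cdots F_r\cdot Z)=\chi_{r-1}(\mathcal O_{Z\cap F_r}).\tag{3}$$
Indeed, $A=\mathcal O_{Z,W}$ has dimension one by the principal ideal theorem, and an equation $f$ of $F_r$ is a nonzerodivisor in $A$. The elementary length formula [Fu, Lemma A.2.7] states that
$$\ell(A/fA)=\sum_{\mathfrak p\text{ minimal}}\ell(A_{\mathfrak p})\,\ell\big(A/(\mathfrak p+fA)\big).$$
So the inner sum in (2) is $\ell(A/fA)$, and Lemma 2 gives (3).

## 3. Proof of Theorem 1

Let $\mathcal N$ be the $\mathfrak m$-power torsion subsheaf of $\mathcal O_Y/x\mathcal O_Y$. By the definition of $T^*$, the sequence
$$0\to\mathcal N\to\mathcal O_Y/x\mathcal O_Y\to\mathcal O_{T^*}\to0\tag{4}$$
is exact, and $T^*$ has no associated point in $Y_0$.

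Each $\mathcal O_{Y,E}$ has dimension one, since $E$ is a component of $D$. So $\mathcal O_{Y,E}/x\mathcal O_{Y,E}$ has finite length, and therefore equals $\mathcal N_E$. Thus $T^*$ contains no $E$. Hence $\dim(T^*\cap Y_0)\le r-1$, and (2) applies to $T^*$.

Both sides of the theorem are additive in $F_r$. Since $F_r$ is vertical, $F_r+nD$ is effective for large $n$. Writing $F_r=(F_r+nD)-nD$, we may assume that $F_r$ is effective.

For **any** coherent sheaf $\mathcal M$ on $Y$, the natural map $s:\mathcal M(-F_r)\to\mathcal M$ is an isomorphism off $Y_0$. So we may define
$$\varphi(\mathcal M)=\chi_{r-1}(\operatorname{coker}s)-\chi_{r-1}(\ker s).$$
By the snake lemma, $\varphi$ is additive on short exact sequences. Since $x\mathcal O_Y\cong\mathcal O_Y$, we get $\varphi(\mathcal O_Y/x\mathcal O_Y)=0$. Now (4) gives
$$-\varphi(\mathcal O_{T^*})=\varphi(\mathcal N).$$

This is the required identity. On $\mathcal O_{T^*}$ the map $s$ is injective, so by (3),
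$$\varphi(\mathcal O_{T^*})=\chi_{r-1}(\mathcal O_{T^*\cap F_r})=(F_1\cdots F_r\cdot T^*).$$
The sheaf $\mathcal N$ is vertical, so by the additivity of $\chi_{r-1}$ and Lemma 2,
$$\varphi(\mathcal N)=\chi_{r-1}(\mathcal N)-\chi_{r-1}(\mathcal N(-F_r))=\chi_r(\mathcal N)=\sum_E\ell(\mathcal N_E)\,(F_1\cdots F_r\cdot E).\qquad∎$$

## 4. Proof of the Main Theorem

The ring $B=\bigoplus\overline{I^n}t^n$ is the integral closure of $R[It]$ in $R[t]$. It is finite over $R[It]$ because $R$ is analytically unramified [SH, 5.2.1 and 9.2.1]. So the integral scheme $Y=\operatorname{Proj}B$ is finite over the blowup of $I$. Hence $Y$ is proper, $I\mathcal O_Y$ is invertible, and
$$\dim Y_0\le\dim\operatorname{Proj}\operatorname{gr}_I(R)=d-1.$$
Given (a), we have $\ell(\mathcal O_{Y,E}/x\mathcal O_{Y,E})=v_E(x)$, so (b) is Theorem 1 with $r=d-1$. It remains to prove (a).

*The local rings.* The scheme $Y$ is covered by charts $\operatorname{Spec}A$, one for each $0\ne a\in I$, where $A=\bigcup_n a^{-n}\overline{I^n}$ is the integral closure of $R[I/a]$ in $R[1/a]=A[1/a]$. On this chart $IA=aA$.

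Let $\mathfrak p=(a^nA:_Ab)$ be an associated prime of $A/a^nA$, and put $z=b/a^n$. Then $z\in A_{\mathfrak p}[1/a]\setminus A_{\mathfrak p}$, so $z$ is not integral over $A_{\mathfrak p}$. By the determinant trick, the ideal $z\mathfrak pA_{\mathfrak p}$ of $A_{\mathfrak p}$ is not contained in $\mathfrak pA_{\mathfrak p}$. It is therefore the unit ideal. Thus $\mathfrak pA_{\mathfrak p}$ is principal, and $A_{\mathfrak p}$ is a discrete valuation ring.

Consequently, for $n\ge1$, the associated primes of $A/a^nA$ are exactly the generic points of the $E$ that meet the chart, and every $\mathcal O_{Y,E}$ is a discrete valuation ring.

*The valuations.* The Rees valuations are the unique irredundant finite set of discrete valuations $v$ such that, for all $n$, the ideal $\overline{I^n}$ is defined by the inequalities $v(f)\ge nv(I)$ [SH, §10.1]. For $f\in R$ we have
$$f\in\overline{I^n}\iff f\in a^nA\text{ on every chart}\iff v_E(f)\ge nv_E(I)\text{ for all }E.\tag{5}$$
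The second equivalence follows from the description of the associated primes. In the first, "$\Rightarrow$" is clear. Conversely, every valuation ring $V$ between $R$ and its fraction field contains one of the rings $A$: choose $a\in I$ generating $IV$. So $f\in R\cap\bigcap_V I^nV$, and this intersection is $\overline{I^n}$ [SH, 6.8.2].

Finally, no $E$ can be omitted from (5). The homogeneous primes $P_E\subset B$ of the components are pairwise incomparable and do not contain $B_+$. So some $gt^n\in B$ with $n\ge1$ lies in $P_{E'}$ for all $E'\ne E$, but not in $P_E$. This says that $v_E(g)=nv_E(I)$ and $v_{E'}(g)>nv_{E'}(I)$. For large $j$, the element $g^j$ satisfies the inequalities for $\overline{I^{nj+1}}$ at every $E'\neq E$, but not at $E$. ∎

## 5. The companion formulas

### Proof of Ramanujam's formula

The dimension inequality [Ma, Theorem 15.5], applied to the components of $Y$, gives $\dim\mathcal O_{Y,E}+\dim E\le d$ for each component $E$ of $Y_0$. Hence $\dim Y_0\le d-1$. We compute the growth of $\chi_0(\mathcal O_Y/I^n\mathcal O_Y)$ in two ways.

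Take $F_1=\dots=F_{d-1}=-D$ and $F_d=D$, and put $c=-((-D)^d\cdot Y)$. By (3), $c=\chi_{d-1}(\mathcal O_D)$. By Lemma 2, also $c=\chi_{d-1}(\mathcal O_D(-nD))$ for every $n$. So the function $n\mapsto\chi_0(\mathcal O_D(-nD))$ has constant $(d-1)$-st difference $c$. Since $\mathcal O_D(-nD)=I^n\mathcal O_Y/I^{n+1}\mathcal O_Y$ for $n\ge0$, summation gives
$$\chi_0(\mathcal O_Y/I^n\mathcal O_Y)=c\,n^d/d!+O(n^{d-1}).\tag{6}$$

For the second computation we argue as in the proof of the theorem on formal functions. Put $M^i=H^i(Y,\mathcal O_Y)$. The natural maps $u^i_n:H^i(Y,I^n\mathcal O_Y)\to M^i$ give exact sequences
$$0\to\operatorname{coker}u^i_n\to H^i(Y,\mathcal O_Y/I^n\mathcal O_Y)\to\ker u^{i+1}_n\to0.$$
Since $Y$ is proper, $\bigoplus_nH^i(Y,I^n\mathcal O_Y)$ is a finite graded $R[It]$-module [EGA, 3.3.2]. This has two consequences.

- The module $\bigoplus_n\ker u^{i+1}_n$ is finitely generated and its graded pieces have finite length, so a power of $I$ kills it. As $\dim\operatorname{gr}_I(R)=d$, we get $\ell(\ker u_n^{i+1})=O(n^{d-1})$.
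- The images of the $u^i_n$ form an $I$-stable filtration of $M^i$. So $\ell(\operatorname{coker}u^i_n)=e(I;M^i)\,n^d/d!+O(n^{d-1})$, where $e(I;M)=\lim d!\,\ell(M/I^nM)/n^d$.

The number $e(I;M)$ depends only on the lengths of $M$ at the minimal primes $P$ of $R$ [Ma, Theorem 14.7]. By birationality, the fibre of $Y$ over $P$ is irreducible with function field $k(P)$, so it is one point, and $Y\times_R\operatorname{Spec}R_P=\operatorname{Spec}R_P$. Thus $e(I;M^0)=e(I)$ and $e(I;M^i)=0$ for $i>0$. It follows that
$$\chi_0(\mathcal O_Y/I^n\mathcal O_Y)=e(I)\,n^d/d!+O(n^{d-1}).$$
Comparison with (6) gives $e(I)=c$. ∎

### Proof of Rees's formula

If $x$ is a unit, both sides vanish, so let $x\in\mathfrak m$.

For $d\ge2$ we conclude as in [CM]. The proper map $T^*\to\operatorname{Spec}R/xR$ is an isomorphism away from $\mathfrak m$, and neither scheme has a generic point over $\mathfrak m$. So it is birational. The ideal $I\mathcal O_{T^*}$ is invertible because $T^*$ has no associated point in $Y_0$. Formula (2) for $T^*$ is the same over $R$ and over the $(d-1)$-dimensional ring $R/xR$. Ramanujam's formula and the Main Theorem now give
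$$e(I(R/xR))=-((-D)^{d-1}\cdot T^*)=\sum_Ev_E(x)\,((-D)^{d-1}\cdot E).$$

For $d=1$, the scheme $Y$ is proper with finite fibres. So $Y=\operatorname{Spec}A$ with $A$ finite over $R$ and $\ell(A/R)<\infty$. The snake lemma for multiplication by $x$ on $0\to R\to A\to A/R\to0$ gives
$$e(I(R/xR))=\ell(R/xR)=\ell_R(A/xA)=\sum_Ev_E(x)\,[k(E):k].\qquad∎$$
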